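\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\omega}
\newcommand{\vps}{\varepsilon}
\newcommand{\im}{\sqrt{-1}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mQ}{\mathcal{Q}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\osc}{osc}

\begin{document}

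\begin{center}
{\LARGE\bf Mixed Miyaoka--Yau inequalities\\[0.15cm] for minimal K\"ahler klt spaces}\\[0.7cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Let $X$ be a compact K\"ahler klt space of dimension $n$ with $K_X$ nef. We prove that
$\bigl(2\widehat c_2(X)-\frac{k}{k+1}\widehat c_1(X)^2\bigr)\cdot K_X^{k-2}\cdot\alpha_1\cdots\alpha_{n-k}\geq0$
for every $2\leq k\leq n$ and all nef classes $\alpha_i$. The constant is optimal for each $k$. The cases $k=2$ and $k=n$ are the inequalities of Miyaoka and of Yau.

The main step is a sharp bound for the degrees of subsheaves of the cotangent sheaf with respect to mixed polarizations. It comes from a Zariski-type decomposition attached to such a subsheaf, and from the existence of smooth subsolutions to Hessian equations with several background metrics.

\tableofcontents

\section{Introduction}

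\subsection{Mixed Miyaoka--Yau inequalities}
Two classical inequalities bound the second Chern class of a projective manifold $X$ of dimension $n\geq2$ from below. If $K_X$ is ample, then by Yau \cite{Yau77,Yau78}
\begin{equation}\label{yau}
\Bigl(2c_2(X)-\frac{n}{n+1}c_1(X)^2\Bigr)\cdot K_X^{n-2}\geq0.
\end{equation}
If $K_X$ is nef and the $H_i$ are ample, then by Miyaoka \cite{Miy87}
\begin{equation}\label{miyaoka}
\Bigl(2c_2(X)-\frac23c_1(X)^2\Bigr)\cdot H_1\cdots H_{n-2}\geq0.
\end{equation}
The first has the better constant, while the second allows any polarization. Both extend to minimal projective klt varieties, in terms of the orbifold Chern classes $\widehat c_i$ (\cite{GKPT19,GT22,IMM25}).

Now let $(X,\w_X)$ be a compact K\"ahler klt space with $K_X$ nef of numerical dimension $\nu$. C.~Zhang, S.~Zhang and X.~Zhang \cite[Theorem 1.1]{ZZZ25} proved
\begin{equation}\label{zzz}
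\Bigl(2\widehat c_2(X)-\frac{n}{n+1}\widehat c_1(X)^2\Bigr)\cdot K_X^{i}\cdot[\w_X]^{n-2-i}\geq0,\qquad i=\min(\nu,n-2).
\end{equation}
Iwai--Jinnouchi--Zhang \cite{IJZ26} obtained \eqref{miyaoka} for arbitrary nef and big classes when $X$ has canonical singularities or is not uniruled, and for the polarization $(K_X+\vps[\w_X])^{n-2}$, $0<\vps\ll1$, in general. For $X$ projective, $\nu\geq2$ and $H$ ample, M\"uller \cite{Mul26} proved
\begin{equation}\label{muller}
\Bigl(2\widehat c_2(X)-\frac{\nu}{\nu+1}\widehat c_1(X)^2\Bigr)\cdot(K_X+\vps H)^{n-2}\geq0,\qquad 0<\vps\ll1,
\end{equation}
and classified the case of equality. We determine the optimal constant for every power of $K_X$, with no restriction on the other nef factors.

\begin{theorem}[Mixed Miyaoka--Yau inequalities]\label{main}
Let $X$ be a compact K\"ahler space of dimension $n$ with klt singularities and nef canonical sheaf. For every integer $2\leq k\leq n$ and all nef classes $\alpha_1,\ldots,\alpha_{n-k}\in H^{1,1}_{BC}(X)$,
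\begin{equation}\label{mixedMY}
\Bigl(2\widehat c_2(X)-\frac{k}{k+1}\widehat c_1(X)^2\Bigr)\cdot K_X^{k-2}\cdot\alpha_1\cdots\alpha_{n-k}\geq0.
\end{equation}
For each $n$ and $k$ the constant $\frac{k}{k+1}$ is optimal, even among manifolds with ample canonical bundle.
\end{theorem}

Inequality \eqref{zzz} is the single case $k=i+2$, $\alpha_j=[\w_X]$, because the term $\widehat c_1(X)^2$ contributes zero when $i<n-2$. The case $k=2$ is Miyaoka's inequality for all minimal K\"ahler klt spaces and all nef classes. It contains the nonnegativity of $\widehat c_2(X)$ expected in \cite[Section 1.1]{ZZZ25}. Inequality \eqref{muller} gives the sign of the first nonzero coefficient of a polynomial in $\vps$, whereas \eqref{mixedMY} bounds each number $\widehat c_2(X)\cdot K_X^{k-2}\cdot H^{n-k}$ separately. For $2<k<n$, Theorem~\ref{main} appears to be new already for manifolds with ample canonical bundle.

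\subsection{Slope estimates for the cotangent sheaf}
Theorem~\ref{main} is deduced from an upper bound for the degrees of subsheaves of $\Omega_X^{[1]}$. This deduction follows Miyaoka \cite{Miy87}, Simpson \cite{Sim88} and Langer \cite{Lan02}. M\"uller \cite{Mul26}, building on a question in \cite{Lan02}, formulated a conjectural semistability-type condition for this purpose and verified it in special cases. The next theorem provides the estimate that the strategy requires, for every $k$.

\begin{theorem}[Mixed slope estimate]\label{slope}
Let $X$ be as in Theorem~\ref{main}, and let $\mF\subset\Omega_X^{[1]}$ be a coherent subsheaf of rank $p\geq1$. Let $\beta,\alpha_1,\ldots,\alpha_{n-1}$ be nef classes and put $H=K_X+\beta$. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $c_1(\mF)\cdot\alpha_1\cdots\alpha_{n-1}\leq K_X\cdot\alpha_1\cdots\alpha_{n-1}$;
\item for every $1\leq k\leq n$,
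\[
c_1(\mF)\cdot H^{k-1}\cdot\alpha_1\cdots\alpha_{n-k}\leq\frac pk\,H^k\cdot\alpha_1\cdots\alpha_{n-k}.
\]
\end{enumerate}
\end{theorem}

Part (i) is generic semipositivity; see \cite{Miy87,CP19,IJZ26} for earlier versions. For $k=n$ and $\beta=0$, part (ii) is the semistability theorem of Enoki and Guenancia--Taji (\cite{Eno88,GT22}). That theorem is proved with twisted K\"ahler--Einstein metrics, which only measure degrees against the $(n-1)$-st power of one class. We therefore argue differently, in two steps.

First, up to a small error, we write $K_X=P+\ell$ on a modification of $X$. Here $P$ is nef, and $\ell$ is $\det\mF$ enlarged by the negative part of $K_X-\det\mF$. The point is that $\ell$ is still carried by a twisted $p$-form with integrable singularities (Theorem~\ref{decomposition}). Second, we show that any such decomposition forces inequality (ii) (Theorem~\ref{bogomolov}). This is a quantitative form of Bogomolov's lemma on line subsheaves of $\Omega^p$.

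\begin{remark}
Apart from classical results, the proof uses three recent preprints: Tosatti's transcendental Morse inequality \cite{Tos26}, the Bogomolov--Gieseker inequality of \cite{ZZZ25}, and two properties of orbifold Chern classes from \cite{IJZ26}. These are stated in Theorems~\ref{tosatti} and~\ref{BG}. We do not use abundance or the minimal model program. We do not classify the case of equality in \eqref{mixedMY}.
\end{remark}

\subsection{Structure of this paper}
Section~\ref{prelim} fixes notation and states the results that we quote. Section~\ref{sec-decomposition} constructs the decomposition of $K_X$. Section~\ref{sec-hessian} treats mixed Hessian equations and proves the quantitative Bogomolov lemma. Theorems~\ref{slope} and~\ref{main} are proved in Section~\ref{sec-proofs}.

\section{Conventions and known results}\label{prelim}

\subsection{Notation}
We put $dd^c=\frac{\im}{2\pi}\partial\bar\partial$, $\Delta_\w=\tr_\w dd^c$, and $\Ric(\mu)=-dd^c\log\mu$ for a volume form $\mu$. In coordinates, the form $\frac{\im}{2\pi}\sum a_{i\bar j}dz_i\wedge d\bar z_j$ is identified with the matrix $(a_{i\bar j})$. Divisors and line bundles also denote their classes. The letters $c,C$ denote positive constants that may change from line to line, and $a\asymp b$ means $cb\leq a\leq Cb$. We fix a smooth nondecreasing function $\zeta:\R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

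For an $\R$-divisor $B=\sum b_iB_i$ on a compact K\"ahler manifold, put $\psi_B=\sum b_i\log|s_i|^2$, where $s_i$ defines $B_i$ and the smooth metrics satisfy $|s_i|<e^{-1}$. Then $dd^c\psi_B=[B]-\theta_B$ with $\theta_B$ smooth.

If $D=\sum D_i$ has simple normal crossings (snc) and $\w_0$ is a K\"ahler form, put
\[
\tau=-c\sum_i\log(-\log|s_i|^2),\qquad \w_D=\w_0+dd^c\tau,
\]
with $c>0$ small. Then $\w_D\geq\w_0/2$ is a metric of Poincar\'e type on the complement of $D$, and $d\tau$, $dd^c\tau$ are bounded with respect to $\w_D$. If $A$ is supported on $D$ with coefficients $<1$, then $\w_D^n/(e^{-\psi_A}\w_0^n)$ tends to $\infty$ along $D$. We allow $D=0$.

\subsection{Big classes}
We refer to \cite{Bou02,Bou04,BEGZ10} for the volume $\vol(M)$, the positive product $\langle M^{n-1}\rangle$ and the non-K\"ahler locus $E_{nK}(M)$ of a big class $M$ on a compact K\"ahler manifold $(Y,\w_Y)$. The volume is continuous on $H^{1,1}(Y,\R)$ and is positive exactly on the big cone.

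\begin{theorem}[{\cite{Tos26}; see also \cite[Appendix]{WN19}}]\label{tosatti}
On a compact K\"ahler manifold of dimension $n$, the volume is differentiable on the big cone, and $\frac{d}{dt}\big|_{t=0}\vol(M+t\gamma)=n\langle M^{n-1}\rangle\cdot\gamma$.
\end{theorem}

\begin{lemma}\label{model}
Let $M$ be big and $U=Y\setminus E_{nK}(M)$. There is a modification $\sigma:Y'\to Y$, isomorphic over $U$, such that $D=Y'\setminus U$ is an snc divisor and $\sigma^*M=[\w_0]+G$, where $\w_0$ is a K\"ahler form and $G$ is effective with support $D$. Moreover,
\begin{equation}\label{orth}
[\w_0]\cdot\langle(\sigma^*M)^{n-1}\rangle=\vol(M).
\end{equation}
\end{lemma}

\begin{proof}
By \cite[Theorem 3.17]{Bou04}, $M$ contains a K\"ahler current with analytic singularities exactly along $E_{nK}(M)$. Resolving them and subtracting a small exceptional divisor from the residual class gives $\sigma$, $\w_0$ and $G$.

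Let $B$ be an effective $\R$-divisor supported in $E_{nK}(M)$. Let $T_{\min}$ be a positive current with minimal singularities in $M'=M-\vps[\w_Y]$, with $\vps>0$ small. Since $T_{\min}+\vps\w_Y$ is a K\"ahler current in $M$, $T_{\min}$ has positive Lelong number along each component of $B$. If $T\in M'+B$ is a positive current, then $(1-t)T_{\min}+t(T-[B])$ is a positive current in $M'$ for small $t>0$. Its Lelong numbers are at least those of $T_{\min}$, so $T\geq[B]$. Hence $\vol(M'+B)=\vol(M')$, and in the limit $\vol(M+B)=\vol(M)$.

Pushing currents forward, we get $\vol(M)\leq\vol(\sigma^*M+tG)\leq\vol(M+t\sigma_*G)=\vol(M)$ for $t\geq0$. Theorem~\ref{tosatti}, applied with $\gamma=G$ and with $\gamma=\sigma^*M$, gives \eqref{orth}.
\end{proof}

\subsection{Hyperbolic polynomials}\label{hyperbolic}
A real homogeneous polynomial $Q$ of degree $d$ is \emph{hyperbolic} with respect to $e$ if $Q(e)>0$ and $Q(x+te)=Q(e)\prod_j(t+\lambda_j(x))$, with real \emph{eigenvalues} $\lambda_1(x)\geq\cdots\geq\lambda_d(x)$ for every real $x$. We use the following facts (\cite{Gar59,HL13}). The cone $\mC=\{\lambda_d>0\}$ is open and convex, and $Q$ is hyperbolic with respect to each point of $\mC$, with the same cone. On $\mC$, the function $Q^{1/d}$ is concave and the multilinear polarization of $Q$ is positive. For $a\in\mC$, the derivative $\partial_aQ$ is hyperbolic and its cone contains $\mC$. Finally, $\lambda_j(x+a)\geq\lambda_j(x)$ for $a\in\overline\mC$.

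If $a-c_-e$ and $c_+e-a$ lie in $\overline\mC$, the last fact gives $c_-s\leq\lambda_j(x+sa)-\lambda_j(x)\leq c_+s$ for $s>0$. Letting $s\to0$ along a subsequence, we find $c_j\in[c_-,c_+]$, independent of $t$, with
\begin{equation}\label{partial}
\partial_aQ(x+te)=Q(e)\sum_jc_j\prod_{l\neq j}(t+\lambda_l(x)).
\end{equation}
In particular, for $x,a\in\mC$, the function $(\partial_aQ/Q)(x+te)=\sum c_j/(t+\lambda_j(x))$ is nonincreasing for $t\geq0$. Thus
\begin{equation}\label{rayleigh}
\partial_e\log Q\geq\partial_e\log\partial_aQ\quad\text{on }\mC,\qquad a,e\in\mC.
\end{equation}

\begin{theorem}[\cite{HV07,LPR05}]\label{lax}
Let $Q(x,y,z)$ be hyperbolic of degree $d$ with respect to $(1,0,0)$. There are real symmetric $d\times d$ matrices $M,N$ with $Q(x,y,z)=Q(1,0,0)\det(xI+yM+zN)$.
\end{theorem}

\subsection{Orbifold Chern classes and Higgs sheaves}
We use the definitions of \cite[Sections 2 and 4]{ZZZ25}. In particular, Higgs fields are defined on the regular locus, and Harder--Narasimhan (HN) filtrations of Higgs sheaves exist for any product of $n-1$ K\"ahler classes. For a reflexive sheaf $\mE$ we write $\delta(\mE)=2\widehat c_2(\mE)-\widehat c_1(\mE)^2$.

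\begin{theorem}\label{BG}
Let $X$ be a compact K\"ahler klt space of dimension $n\geq2$, $H$ a K\"ahler class, $\Theta$ a product of $n-2$ K\"ahler classes, and $\mE$ a reflexive sheaf of rank $r$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{\cite[Theorem 1.2]{ZZZ25}} If $\mE$ carries a Higgs field for which it is semistable with respect to $H\cdot\Theta$, then $\delta(\mE)\cdot\Theta\geq-\frac1r\widehat c_1(\mE)^2\cdot\Theta$.
\item \textup{\cite[Section 3.3]{IJZ26}} $(\widehat c_1(\mE)^2\cdot\Theta)(H^2\cdot\Theta)\leq(c_1(\mE)\cdot H\cdot\Theta)^2$.
\item \textup{\cite[Section 3.4]{IJZ26}} If $\mG\subset\mE$ is saturated, then $\delta(\mE)\cdot\Theta\geq\delta(\mG)\cdot\Theta+\delta((\mE/\mG)^{\vee\vee})\cdot\Theta$.
\end{enumerate}
\end{theorem}

\section{A Zariski-type decomposition of the canonical class}\label{sec-decomposition}

\subsection{Main result}
Let $L$ be a line bundle with a smooth metric $e^{-\phi_L}$ and curvature $\theta_L=dd^c\phi_L$. For a section $u$ of $\Omega^p\otimes L^{-1}$, the local expressions $(\im)^{p^2}e^{\phi_L}u\wedge\bar u$ define a global $(p,p)$-form $\{u,u\}$. We call $u$ \emph{decomposable} if at each point it is a wedge product of $1$-forms. In that case $\{u,u\}$ is strongly positive.

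\begin{definition}\label{defB}
A class $\ell$ on a compact K\"ahler manifold $W$ of dimension $n$ is a \emph{Bogomolov class of rank $p$} if $\ell=L-B$, where $L$ is a line bundle, $B$ is an $\R$-divisor supported on an snc divisor $D$, and there is a nonzero decomposable $u\in H^0(W,\Omega^p_W\otimes L^{-1})$ with
\[
\int_{W\setminus D}e^{\psi_B}\{u,u\}\wedge\w_D^{n-p}<\infty.
\]
\end{definition}

Let $X$ be as in Theorem~\ref{main}. Fix a log resolution $\pi:Y\to X$ obtained by blow-ups over the singular locus, and a K\"ahler form $\w_Y$.

\begin{theorem}\label{decomposition}
Let $L$ be a line bundle on $Y$ and let $u\in H^0(Y,\Omega_Y^p\otimes L^{-1})$ be nonzero and decomposable. There is an effective $\pi$-exceptional $\R$-divisor $E$ with the following property. For every small $\vps>0$ there are a modification $\varpi:W\to Y$ from a compact K\"ahler manifold, an effective $\R$-divisor $N$ and an snc divisor $D$ on $W$ such that, with $\ell=\varpi^*(L-E)+N$,
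\begin{enumerate}[label=\textup{(\alph*)}]
\item $\varpi^*(\pi^*K_X+3\vps[\w_Y])-\ell$ is nef;
\item $\ell-tD$ is a Bogomolov class of rank $p$ for every $t>0$.
\end{enumerate}
\end{theorem}

\subsection{Monge--Amp\`ere equations on the ample locus}
In this subsection we work on the manifold $Y'$ of Lemma~\ref{model} and write $M$ for $\sigma^*M$. Put $\chi=\psi_G$ and $\rho=1-\chi$. Then $\rho\geq1$ is an exhaustion of $U$, and $\tau=o(\rho)$ near $D$.

Regularity in big classes that are not nef is the subject of \cite{GM26}. We need singular densities, a growth estimate and a Stokes formula, so we give a direct construction. The second order estimate is that of Aubin and Yau, with Tsuji's barrier.

\begin{proposition}\label{MA}
Let $\theta\in M$ be smooth and $\delta>0$. Let $\mu=e^{-\psi_A}dV$, where $dV$ is a smooth volume form and $A$ is supported on $D$ with coefficients $<1$. There is a $\theta$-psh function $\varphi$, smooth on $U$, such that $\w=\theta+dd^c\varphi$ is K\"ahler on $U$, $\w^n=e^{\delta\varphi}\mu$, and:
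\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\chi+c\rho-C\leq\varphi\leq C$ and $e^{-C\rho}\w_0\leq\w\leq e^{C\rho}\w_0$;
\item $\int_U\beta\wedge\w^{n-1}\geq[\beta]\cdot\langle M^{n-1}\rangle$ for every smooth closed $(1,1)$-form $\beta\geq0$;
\item if $v\in C^\infty(U)$ satisfies $|v|=O(\rho)$ and $\Delta_\w v$ is bounded below, then $\int_U\Delta_\w v\,\w^n=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Changing $dV$, we may assume $\theta=\w_0+\theta_G$, so that $\theta+dd^c\chi=\w_0$ on $U$.

\emph{Step 1: approximation.} Write $A=\sum a_iD_i$ and put $e^{h_j}\w_0^n=\prod_i(|s_i|^2+1/j)^{-a_i}dV$. Choose $\lambda>0$ with $\theta+\lambda\w_0>0$, and put $b_j=\lambda\zeta(\rho-j)\in C^\infty(Y')$. Uniformly in $j$,
\[
e^{h_j}\w_0^n\leq C\w_D^n,\qquad|h_j|\leq C\rho,\qquad|dd^ch_j|+|dd^cb_j|\leq e^{C\rho}.
\]
Let $\chi_j$ be a regularized maximum of $\chi$ and $-j-2$, equal to $\chi$ on $\{\chi>-j-1\}$. Since $b_j=\lambda$ on $\{\chi\leq-j\}$, the form $\theta+b_j\w_0+dd^c\chi_j$ is a Hermitian metric on $Y'$. By Cherrier's Hermitian version of the Aubin--Yau theorem \cite{Che87}, there is $\varphi_j\in C^\infty(Y')$ with
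\[
\w_j:=\theta+b_j\w_0+dd^c\varphi_j>0,\qquad\w_j^n=e^{\delta\varphi_j+h_j}\w_0^n.
\]

\emph{Step 2: bounds for $\varphi_j$.} Integrating $ne^{(\delta\varphi_j+h_j)/n}\leq\tr_{\w_0}\w_j$ and using Jensen's inequality gives $\int\varphi_j\w_0^n\leq C$. As $\varphi_j$ is $(\theta+\lambda\w_0)$-psh, $\varphi_j\leq C$.

Let $V$ be the largest nonpositive $\theta$-psh function, and put $v_t=(1-t)V+t(\chi+\tau)\leq0$ for $0<t<1$. The function $v_t-\varphi_j$ attains its maximum at a point of $U$. Since $\theta+dd^cv_t\geq t\w_D$, we have $\w_j\geq t\w_D$ at that point, and so $e^{\delta\varphi_j}\geq ct^n$ there. Hence
\begin{equation}\label{lower}
\varphi_j\geq(1-t)V+t(\chi+\tau)-C_t.
\end{equation}
For small $c>0$ the function $(1-c)\chi$ is $\theta$-psh, so $V\geq(1-c)\chi$. Taking $t=\frac12$ in \eqref{lower} gives $\varphi_j-\chi\geq c\rho-C$.

\emph{Step 3: the Laplacian estimate.} Put $S=\tr_{\w_0}\w_j$, $T=\tr_{\w_j}\w_0$ and $\widetilde S=S+(n-1)(\lambda-b_j)\geq S$. Take normal coordinates for $\w_0$ at a point, in which $\w_j=(g_{i\bar l})$ is diagonal. The form $\w_j-b_j\w_0$ is closed. So commuting derivatives of $g$ only produces terms in $b_j$ and its derivatives, and differentiating the equation twice gives
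\[
\Delta_{\w_j}\widetilde S\geq\sum_{i,l,r}\frac{|\partial_rg_{i\bar l}|^2}{g_{i\bar i}g_{l\bar l}}-CST-e^{C\rho}(1+T).
\]
Closedness also gives $\sum_l\partial_lg_{i\bar l}=\partial_iS-(n-1)\partial_ib_j=\partial_i\widetilde S$. By Cauchy--Schwarz, the sum above is therefore at least $|\partial\widetilde S|^2_{\w_j}/S$. Thus
\[
\Delta_{\w_j}\log\widetilde S\geq-CT-e^{C\rho}(1+T)/\widetilde S.
\]
For a large constant $B$, the function $\log\widetilde S-B(\varphi_j-\chi)$ attains its maximum at a point $x\in U$, and $\Delta_{\w_j}(\varphi_j-\chi)\leq n-T$. At $x$, either $\widetilde S\leq e^{C\rho}$, or $(B-C-1)T\leq Bn+1$. In the second case we use $S\leq e^{\delta\varphi_j+h_j}T^{n-1}$. In both cases $\log\widetilde S(x)\leq C\rho(x)+C_B$, with $C$ independent of $B$. By Step 2, the maximum is bounded uniformly in $j$ if $B$ is large. Hence $S\leq e^{C\rho}$, and the equation gives $e^{-C\rho}\w_0\leq\w_j\leq e^{C\rho}\w_0$.

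On each compact subset of $U$ we have $b_j=0$ for large $j$. By the Evans--Krylov and Schauder estimates, a subsequence of $\varphi_j$ converges in $C^\infty_{\rm loc}(U)$ to a solution $\varphi$ satisfying (1). It is bounded above, so it extends to a $\theta$-psh function.

\emph{Step 4: the Stokes formula.} By \eqref{lower} and the monotonicity of non-pluripolar masses \cite[Theorem 1.16]{BEGZ10},
\[
\int_U\beta\wedge\w^{n-1}\geq(1-t)^{n-1}[\beta]\cdot\langle M^{n-1}\rangle.
\]
Letting $t\to0$ proves (2).

Put $r=\varphi-\chi+C$ with $C$ so large that $r\asymp\rho$. Non-pluripolar masses are finite, so $\Delta_\w r=n-\tr_\w\w_0$ is integrable. By (2), \eqref{orth} and $\int_U\w^n\leq\vol(M)$, its integral is nonpositive. On the other hand, $\Phi(t)=\int_{\{r<t\}}\Delta_\w r\,\w^n$ is nonnegative for regular values $t$, by Stokes' theorem. Thus $\Phi(t)\to0$ as $t\to\infty$. Writing $|\partial r|^2=\tr_\w(\frac{\im}{2\pi}\partial r\wedge\bar\partial r)$, the coarea formula gives
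\[
\int_{\{t<r<2t\}}|\partial r|^2\,\w^n=\int_t^{2t}\Phi(x)\,dx=o(t).
\]
The compactly supported functions $\zeta_t=1-\zeta(r/t-1)$ increase to $1$, and
\[
\int_U\rho\,|\Delta_\w\zeta_t|\,\w^n\leq C\int_{\{t<r<2t\}}\bigl(|\Delta_\w r|+t^{-1}|\partial r|^2\bigr)\w^n\longrightarrow0.
\]
Now (3) follows from $\int\zeta_t\Delta_\w v\,\w^n=\int v\Delta_\w\zeta_t\,\w^n$ and monotone convergence.
\end{proof}

\subsection{Proof of Theorem \ref{decomposition}}
Choose $s_1>0$ such that $\pi^*K_X+s_1[\w_Y]-L$ is K\"ahler. There is an effective exceptional $\R$-divisor $E_0$ such that $\pi^*[\w_X]-E_0$ is K\"ahler. Put $E=aE_0$ and
\[
M_s=\pi^*K_X+s[\w_Y]-L+E,\qquad0<s\leq s_1,
\]
where $a$ is so large that $a\pi^*[\w_X]-M_{s_1}$ is K\"ahler. The class $M_{s_1}$ is big. Adding a K\"ahler class can only shrink the non-K\"ahler locus. Hence, whenever $M_s$ is big,
\begin{equation}\label{exc}
E_{nK}(M_s)\supset E_{nK}(\pi^*[\w_X])\supset\Exc(\pi).
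\end{equation}

Fix $0<\vps<s_1/2$ and a K\"ahler form $\kappa\in\pi^*K_X+\vps[\w_Y]$. Write $K_Y+A=\pi^*K_X$, and choose $\mu=e^{-\psi_A}dV$ with $\Ric(\mu)=\vps\w_Y-\kappa$ outside $\Exc(\pi)$. For $2\vps\leq s\leq s_1$, put
\[
\theta_s=\kappa+(s-\vps)\w_Y-\theta_L+\theta_E\in M_s,
\]
and fix $0<\delta\leq1$ with $\delta\theta_{2\vps}\geq-\vps\w_Y$.

\emph{Step 1: a Bochner inequality.} Suppose that $M_s$ is big, and apply Lemma~\ref{model} to it. By \eqref{exc} and the klt condition, $\sigma^*\mu$ has the form required in Proposition~\ref{MA}. We obtain a K\"ahler metric $\w=\theta_s+dd^c\varphi$ on $U$ with
\[
\Ric(\w^n)=\vps\w_Y-\kappa-\delta\w+\delta\theta_s\geq-\kappa-\w.
\]
The sum of any $p$ Ricci eigenvalues is thus at least $-\tr_\w\kappa-n$. As in \cite{Eno88}, we use that the Ricci curvature is the mean curvature of the tangent bundle. It gives $\Delta_\w\log|u|^2_\w\geq\tr_\w(\theta_L-\kappa)-n$ where $u\neq0$. Therefore $f=\log|u|^2_\w+\psi_E-\varphi$ satisfies
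\begin{equation}\label{bochner}
\Delta_\w f\geq\vps\tr_\w\w_Y-2n,\qquad f\leq C\rho.
\end{equation}

\emph{Step 2: $M_{2\vps}$ is big.} For $t>0$ the function $v=\log(e^f+t)$ is smooth on $U$, and
\[
\Delta_\w v\geq\frac{e^f}{e^f+t}(\vps\tr_\w\w_Y-2n).
\]
Apply Proposition~\ref{MA}(3) to $v$ and let $t\to0$. With part (2), this gives $\vps[\w_Y]\cdot\langle M_s^{n-1}\rangle\leq2\vol(M_s)$. The Khovanskii--Teissier inequality reads $[\w_Y]\cdot\langle M_s^{n-1}\rangle\geq([\w_Y]^n)^{1/n}\vol(M_s)^{1-1/n}$. Hence $\vol(M_s)\geq(\vps/2)^n[\w_Y]^n$ for every $s\in[2\vps,s_1]$ with $M_s$ big. By continuity of the volume, $M_s$ is big on the whole interval. From now on $s=2\vps$.

\emph{Step 3: for every $t>0$ we have $f\leq t\rho+C_t$.} For $0<t\leq1$ put $f_t=f+t(\chi+\tau-\varphi)$, where $\chi$ is modified by a smooth function so that $\theta_s+dd^c\chi=\w_0$ on $U$. By \eqref{bochner}, $\Delta_\w f_t\geq t\tr_\w\w_D-3n$. Since $\w^n\leq C\mu$, the ratio $\w_D^n/\w^n$ tends to $\infty$ along $D$, and so does $\tr_\w\w_D$. Thus $f_t$ is subharmonic outside a nonempty compact subset of $U$.

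Choose a real number $b$ larger than the maximum of $f_t$ on that subset. Let $\Psi$ be smooth, convex and Lipschitz, zero on $(-\infty,b]$ and positive elsewhere. Then $v=\Psi(f_t)$ is smooth and subharmonic on $U$, and $0\leq v\leq C\rho$. By Proposition~\ref{MA}(3), $v$ is harmonic. It attains its minimum $0$, so it vanishes identically. Hence $f_t\leq b$, and $f\leq Ct\rho+b$ with $C$ independent of $t$.

\emph{Step 4: regularization.} The function $\varphi$ extends to a $\theta_{2\vps}$-psh function on $Y$. By \cite{Dem92}, there is $\varphi'\geq\varphi$ with analytic singularities such that $\theta_{2\vps}+dd^c\varphi'\geq-\vps\w_Y$. It is locally bounded on $U$. Choose $\varpi:W\to Y$, dominating $Y'$ and isomorphic over $U$, such that $W\setminus U$ is snc and $\varphi'\circ\varpi=\psi_N+O(1)$ with $N$ effective. We now write $D=W\setminus U$.

The class $\varpi^*(M_{2\vps}+\vps[\w_Y])-N$ contains a positive current with bounded potentials, so it is nef. This is (a). For $t>0$ put $B=\varpi^*E-N+tD$. It is supported on $D$, and $\ell-tD=\varpi^*L-B$. By Step 3, $e^{\psi_B}|u|^2_\w\leq Ce^{f+t\psi_D}$ is bounded on $U$. Therefore
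\[
\int_Ue^{\psi_B}\{u,u\}\wedge\w_D^{n-p}\leq C\int_U\w^p\wedge\w_D^{n-p}.
\]
The last integral is a non-pluripolar mass on a compact K\"ahler manifold, so it is finite (\cite[Proposition 1.6]{BEGZ10}). This proves (b). \qed

\section{Mixed Hessian equations and Bogomolov classes}\label{sec-hessian}

\subsection{Main results}
Let $W$ be a compact K\"ahler manifold of dimension $n$, let $2\leq k\leq n$ and $m=n-k$. Fix K\"ahler forms $\alpha_1,\ldots,\alpha_m$, and let $\Gamma$ denote both $\alpha_1\wedge\cdots\wedge\alpha_m$ and its class. At each point, the polynomial $\w\mapsto\w^k\wedge\Gamma$ on real $(1,1)$-forms is a positive multiple of $\partial_{\alpha_1}\cdots\partial_{\alpha_m}\det$. It is therefore hyperbolic, and its cone contains the positive forms. We call the elements of this cone \emph{admissible}.

\begin{theorem}[Existence of subsolutions]\label{subsolution}
Let $H$ be a K\"ahler class and $\mu$ a smooth volume form with $\int_W\mu<H^k\cdot\Gamma$. Then $H$ contains a smooth admissible form $\w$ with $\w^k\wedge\Gamma\geq\mu$.
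\end{theorem}

If all the $\alpha_i$ are equal, this follows from the solution of the Hessian equation by Dinew--Ko\l odziej \cite{DK17}. We do not solve the equation exactly for different $\alpha_i$; for that problem, cf.\ \cite[Conjecture 1.5]{Li26}.

\begin{theorem}[Quantitative Bogomolov lemma]\label{bogomolov}
Let $\ell$ be a Bogomolov class of rank $p$, with $1\leq p<k$. If $H$ and $H-\ell$ are K\"ahler classes, then
\[
\ell\cdot H^{k-1}\cdot\Gamma\leq\frac pk\,H^k\cdot\Gamma.
\]
\end{theorem}

\subsection{A pointwise estimate}
Assume $m\geq1$. We work with Hermitian $n\times n$ matrices, and put
\[
Q(\w)=\frac{\w^k\wedge\Gamma}{I^n},\qquad
R_i(\w)=\frac{\w^{k+1}\wedge\bigwedge_{l\neq i}\alpha_l}{(k+1)I^n},\qquad
\tr_\Gamma\xi=\frac{\xi\wedge I^{k-1}\wedge\Gamma}{I^n}.
\]
Thus $Q=\partial_{\alpha_i}R_i$. For admissible $\w$, the linear form $dQ_\w$ is positive definite, because $\w-tI$ is admissible for small $t>0$. Constants in this subsection depend only on $n$ and on a number $C_1$ with $C_1^{-1}I\leq\alpha_i\leq C_1I$.

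\begin{lemma}\label{eigen}
Let $\mu_1\geq\cdots\geq\mu_{k+1}$ denote the eigenvalues for $R_i$ with respect to $\alpha_i$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every Hermitian $\xi$, $\max_j|\mu_j(\xi)|\asymp|\xi|$.
\item Let $\w$ be admissible, with ordinary eigenvalues $\lambda_1\geq\cdots\geq\lambda_n$, and put $\Pi=\lambda_1\cdots\lambda_k$. Then $|\mu_{k+1}|\leq\mu_k$ and $\mu_j\asymp\lambda_j>0$ for $j\leq k$. Moreover,
\[
|\w^k|\leq C\Pi,\qquad dQ_\w(I)\asymp\Pi/\lambda_k,\qquad\tr_\Gamma\w\asymp|\w|\asymp\lambda_1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Computing the ordinary eigenvalues with respect to $\alpha_i$ changes them by bounded positive factors, so we may do this. We pass from $\det$ to $R_i$ by $m-1$ derivatives. Suppose that one derivative replaces the eigenvalues $x_j$ by $x_j'$. By \eqref{partial}, $x_j\geq x'_j\geq x_{j+1}$. If $x_j>x_{j+1}$, then $\sum_lc_l/(x_l-x'_j)=0$ with $c_l\asymp1$, and hence $x_j-x_j'\asymp x_j'-x_{j+1}$. It follows that $x_j'-x_l'\geq c(x_j-x_{l+1})$ for $j<l$. After $m-1$ steps we get, for any Hermitian matrix,
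\[
\lambda_n\leq\mu_j\leq\lambda_j\quad(j\leq k+1),\qquad\mu_j-\mu_{k+1}\geq c(\lambda_j-\lambda_n)\quad(j\leq k).
\]
This proves (1).

If $\w$ is admissible, then $\mu=(\mu_j)$ lies in the cone of the elementary symmetric polynomial $\sigma_k$, since $Q(\w+t\alpha_i)=R_i(\alpha_i)\sigma_k(\mu+t)$. By interlacing, $\mu_k>0$. Put
\begin{equation}\label{Gw}
h=\sum_{j\leq k}\frac1{\mu_j},\qquad G=\mu_1\cdots\mu_k\,h,\qquad w=\mu_{k+1}+\frac1h.
\end{equation}
Then $\sigma_k(\mu)=Gw$, so $w>0$ and $\mu_{k+1}>-\mu_k$. For $j\leq k$ we thus have $2\mu_j\geq c(\lambda_j-\lambda_n)$ and $\lambda_n\leq\mu_j\leq\lambda_j$. This gives $\mu_j\asymp\lambda_j$ and $|\lambda_n|\leq C\lambda_k$, and hence the bounds for $|\w^k|$ and $|\w|$. Finally, positivity of the polarization of $Q$ gives $dQ_\w(I)\asymp dQ_\w(\alpha_i)\asymp\sum_j\partial\sigma_k/\partial\mu_j\asymp G$ and $\tr_\Gamma\w\asymp\sigma_1(\mu)\asymp\mu_1$.
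\end{proof}

The next estimate says that the concavity of the equation absorbs the terms coming from the variation of the $\alpha_i$.

\begin{proposition}\label{path}
Let $\w(t),\alpha_1(t),\ldots,\alpha_m(t)$ be smooth paths of Hermitian matrices, and put $v(t)=\w(t)^k\wedge\Gamma(t)/I^n$. Suppose that at $t=0$ the following hold: $\w$ is admissible; $\alpha_i\geq C_1^{-1}I$ and $v\geq C_1^{-1}$; the $\alpha_i$, $v$ and their first two derivatives are bounded by $C_1$; and $|\tr_\Gamma\dot\w|\leq C_1|\w|$. There is a constant $C$ such that, if $|\w|\geq C$, then
\[
dQ_\w(\ddot\w+T\dot\w+\dot\w T^*)\geq-C|\w|\,dQ_\w(I)
\]
for every complex matrix $T$ with $|T|\leq C_1$.
\end{proposition}

\begin{proof}
Replace each path $a(t)$ by $ga(t)g^*$, where $g=I+tT/2$. This multiplies $v$ by $|\det g|^2$, changes $\dot\w$ by $O(|\w|)$, and changes $\ddot\w$ by $T\dot\w+\dot\w T^*+O(|\w|)$. So we may assume $T=0$.

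Put $\xi=\dot\w$. By Lemma~\ref{eigen}, $\Pi\geq cv\geq c$. Differentiating $v$ once and twice gives
\[
|dQ_\w(\xi)|\leq C\Pi,\qquad
-dQ_\w(\ddot\w)=\partial_\xi^2Q+2\sum_i\partial_\xi\partial_{\dot\alpha_i}R_i+O(\Pi).
\]
Since $|\w|\,dQ_\w(I)\asymp\Pi\lambda_1/\lambda_k$, it suffices to prove, for each $i$ and $a=2m\dot\alpha_i$,
\begin{equation}\label{absorb}
\partial_\xi^2Q+|\partial_\xi\partial_aR_i|\leq C\Pi\lambda_1/\lambda_k.
\end{equation}

By Theorem~\ref{lax}, there are real symmetric matrices $M=\operatorname{diag}(\mu_1,\ldots,\mu_{k+1})$ and $N$ with
\[
R_i(x\alpha_i+y\w+z\xi)=R_i(\alpha_i)\det(xI+yM+zN).
\]
Differentiating in $x$ gives $Q(x\alpha_i+y\w+z\xi)=R_i(\alpha_i)\sigma_k(xI+yM+zN)$. Put $d_j=\mu_{\min(j,k)}$ and define the norm $\|Z\|^2=\sum Z_{jl}^2/(d_jd_l)$. Then $\|M\|\leq C$, and the $k\times k$ minors of any $Z$ are at most $C\Pi\|Z\|^k$ in absolute value. In particular, the first two derivatives $\sigma_k'$, $\sigma_k''$ of $\sigma_k$ at $M$ have norm at most $C\Pi$. By \eqref{partial}, we also have $|\partial_aR_i(\w+z\xi)|\leq C\Pi$ for real $z$ with $|z|\,\|N\|\leq1$. This function of $z$ is a polynomial of degree at most $k$, so
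\[
|\partial_\xi\partial_aR_i|\leq C\Pi\|N\|.
\]
Consequently \eqref{absorb} will follow, by completing the square, from
\begin{equation}\label{concave}
\sigma_k''(N,N)\leq-c\,\Pi\frac{\mu_k}{\mu_1}\|N\|^2+C\Pi(1+\|N\|).
\end{equation}

There is $t$ with $|t|\leq C\mu_k$ and $dQ_\w(\xi-t\alpha_i)=0$. Since $\|tI\|\leq C$, in proving \eqref{concave} we may replace $(\xi,N)$ by $(\xi-t\alpha_i,N-tI)$. Thus we assume $\sigma_k'(N)=0$. We have
\[
\sigma_k''(N,N)=\sum_{j\neq l}\sigma_{k-2}(\mu|jl)\,(N_{jj}N_{ll}-N_{jl}^2),
\]
where $\mu|jl$ is $\mu$ with the entries $j,l$ omitted. We use the notation \eqref{Gw}. Since $\mu_{k+1}>-1/h$,
\[
\frac{\sigma_{k-2}(\mu|jl)\,d_jd_l}{\mu_1\cdots\mu_k}=
\begin{cases}
1+\mu_{k+1}(h-\mu_j^{-1}-\mu_l^{-1})\geq(\mu_j^{-1}+\mu_l^{-1})/h,&j<l\leq k,\\
\mu_k(h-\mu_j^{-1}),&j<l=k+1.
\end{cases}
\]
Both expressions are at least $\mu_k/(k\mu_1)$. This controls the off-diagonal entries of $N$.

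For the diagonal part, put $y_j=N_{jj}/\mu_j$ for $j\leq k$, and $\bar y=h^{-1}\sum_{j\leq k}y_j/\mu_j$. Differentiate $\log\sigma_k=\log G+\log w$ twice in the direction of the diagonal of $N$. Since $G=\sigma_{k-1}(\mu_1,\ldots,\mu_k)$ is log-concave and $\sigma_k'(N)=0$, the diagonal contributes at most
\[
Gw''=-\frac{2G}{h^2}\sum_{j\leq k}\frac{(y_j-\bar y)^2}{\mu_j}\leq-c\,\Pi\frac{\mu_k}{\mu_1}\sum_{j\leq k}(y_j-\bar y)^2.
\]
Write $N=\bar yM+N'+\operatorname{diag}(0,\ldots,0,b)$, where the last diagonal entry of $N'$ is zero. We have shown
\[
\sigma_k''(N,N)\leq-c\,\Pi\frac{\mu_k}{\mu_1}\|N'\|^2.
\]

It remains to prove $\|N\|\leq C(1+\|N'\|)$. The relation $\sigma_k'(N)=0$ reads $k\bar yGw+\sigma_k'(N')+bG=0$, so
\[
|b|\leq k|\bar y|w+C\mu_k\|N'\|.
\]
Here $w\leq2\mu_k$, and therefore $w^k\leq CGw\leq Cv\leq C$. By Lemma~\ref{eigen} and the hypothesis on $\tr_\Gamma\xi$,
\[
|\bar y|\mu_1\leq C|\tr_\Gamma\xi|+C|\xi-\bar y\w|\leq C\mu_1+C|N-\bar yM|\leq C\mu_1(1+\|N'\|)+C|\bar y|.
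\]
For $|\w|$ large the last term is absorbed. Then $|\bar y|+|b|/\mu_k\leq C(1+\|N'\|)$, which proves \eqref{concave}.
\end{proof}

\subsection{Proof of Theorem \ref{subsolution}}
For $m=0$ the statement follows from Yau's theorem, so let $m\geq1$. Fix a K\"ahler form $\w_0\in H$, which plays the role of $I$. For a real $(1,1)$-form $\gamma$ at a point, let $F(\gamma)$ be the unique $s\in\R$ such that $\gamma-s\w_0$ is admissible and $(\gamma-s\w_0)^k\wedge\Gamma=\mu$. The function $F$ is smooth. It is concave in $\gamma$, and its derivative in $\gamma$ is positive definite. For a smooth function $\psi$ we write
\[
s=F(\w_0+dd^c\psi),\qquad\w=(1-s)\w_0+dd^c\psi,
\]
so that $\w$ is admissible and $\w^k\wedge\Gamma=\mu$. It suffices to find $\psi$ with $s\geq0$, because $\w+s\w_0\in H$ is then the required form.

\emph{Step 1: there is $\Lambda>1$ such that the equation
\begin{equation}\label{resolvent}
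F(\w_0+dd^c\psi)=\Lambda\psi+h
\end{equation}
has a smooth solution for every smooth $h$.} Constants $C$ and implied constants are independent of $\Lambda$ and $h$, while $C_h$ may depend on $\Lambda$ and $\|h\|_{C^2}$. For a solution, the maximum principle gives $|\psi|\leq C_h$.

Let $x$ be a maximum point of $\tr_\Gamma\w$. By Lemma~\ref{eigen}, $\sup|\w|\leq C|\w(x)|$. Interpolating between $\psi$ and its Laplacian gives $\sup|ds|\leq|\w(x)|+C_h$. Suppose that $|\w(x)|$ exceeds a sufficiently large $C_h$. Then at $x$,
\[
|s|+|ds|=O(|\w|),\qquad dd^cs=\Lambda\w+O(|\w|).
\]
Choose holomorphic coordinates in which, at $x$, $\w_0=I$ and $\tr_\Gamma\xi=\sum t_l\xi_{l\bar l}$. Write $\sum t_l\partial_l\partial_{\bar l}=\sum_e\partial_e^2$ for $2n$ bounded real constant vector fields $e$. Since $\w+s\w_0$ is closed,
\begin{align*}
\partial_{\bar j}\w_{a\bar b}&=\partial_{\bar b}\w_{a\bar j}+O(|\w|),\\
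\partial_i\partial_{\bar j}\w_{l\bar l}&=\partial_l\partial_{\bar l}\w_{i\bar j}+s_{l\bar l}\delta_{ij}-s_{i\bar j}+O(|\w|).
\end{align*}
Hence there are bounded matrices $T_e$, formed from the first derivatives of the coefficients of $\tr_\Gamma$, such that at $x$
\begin{multline*}
dd^c\tr_\Gamma\w=\sum_e\bigl(\partial_e^2\w+T_e\,\partial_e\w+\partial_e\w\,T_e^*\bigr)\\
+(\tr_\Gamma dd^cs)I-(\tr_\Gamma I)\,dd^cs+O(|\w|).
\end{multline*}
As $x$ is a critical point, $\tr_\Gamma\partial_e\w=O(|\w|)$. So Proposition~\ref{path} applies along each line $x+te$. Applying $dQ_\w$ to the last display and using $dQ_\w(\w)=kQ(\w)\leq C$, we obtain
\[
0\geq(c\Lambda-C)|\w|\,dQ_\w(I)-C\Lambda.
\]
Fix $\Lambda>1$ with $c\Lambda-C\geq1$. Since $dQ_\w(I)\geq c\,\Pi^{1-1/k}\geq c$, this bounds $|\w(x)|$.

Thus $|dd^c\psi|\leq C_h$, and \eqref{resolvent} is uniformly elliptic and concave along its solutions. The complex Evans--Krylov theorem \cite[Theorem 1.2]{TWWY15} and Schauder theory bound all derivatives of $\psi$. The linearization is invertible because $\Lambda>0$, and $\psi=0$ solves the equation for $h=F(\w_0)$. The continuity method completes Step 1.

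\emph{Step 2: an approximate solution.} Let $0<\vps<\frac1{12}$. Put $\psi_0=0$, and define $\psi_{j+1}$ by \eqref{resolvent} with $h=-(\Lambda-\vps)\psi_j$. By the maximum principle,
\[
\sup|\psi_{j+1}-\psi_j|\leq(1-\vps/\Lambda)\sup|\psi_j-\psi_{j-1}|.
\]
Hence for large $j$, the function $\psi=\psi_j$ satisfies
\begin{equation}\label{approx}
|s-\vps\psi|\leq\vps.
\end{equation}

\emph{Step 3: $s\geq0$ if $\vps$ is small.} Suppose that $b=\min s<0$. Constants are now independent of $\vps$. At a minimum point of $\psi$ we have $s\geq F(\w_0)$, so \eqref{approx} gives $b\geq-C$. It also gives $s\leq3\vps$ on $\Omega=\{\psi\leq\min\psi+1\}$.

We bound the oscillation of $\psi$ by the method of B\l ocki \cite{Blo05}, in the form used in \cite{Sze18}. In a coordinate unit ball centered at a minimum point of $\psi$, put $\widetilde\psi=\psi+a|z|^2$ with $a>0$ small and fixed. Let $Z$ be the set where $|D\widetilde\psi|\leq a/2$ and $\widetilde\psi$ lies above its tangent plane. Then $Z\subset\Omega$, and the Alexandrov--Bakelman--Pucci estimate gives
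\[
a^{2n}\leq C\int_Z\det D^2\widetilde\psi\leq C\int_Z\det(\widetilde\psi_{i\bar j})^2.
\]
On $Z$ we have $dd^c\psi\geq-\w_0/4$, so $\w\geq\w_0/2$. The equation $\w^k\wedge\Gamma=\mu$ then gives $dd^c\psi\leq\w\leq C\w_0$ on $Z$. Hence $\Omega$ has volume at least $c$.

On the other hand, $\tr_\Gamma\w>0$ and $s\geq-C$ give $\tr_\Gamma dd^c\psi\geq-C$. The operator $\tr_\Gamma dd^c$ is elliptic and self-adjoint, so Green's formula gives $\int_W(\max\psi-\psi)\w_0^n\leq C$. Therefore $\osc\psi\leq C$, and $\osc s\leq C\vps$ by \eqref{approx}.

The form $\w'=\w+(s-b)\w_0$ is closed and admissible, and it lies in $(1-b)H$. It satisfies $\w'^k\wedge\Gamma\leq\mu+k(s-b)\,\w_0\wedge\w'^{k-1}\wedge\Gamma$. Integrating,
\[
H^k\cdot\Gamma\leq(1-b)^kH^k\cdot\Gamma\leq\int_W\mu+C\vps.
\]
This is impossible for small $\vps$. \qed

\subsection{Proof of Theorem \ref{bogomolov}}
The argument combines Popovici's use of the Cauchy--Schwarz inequality \cite{Pop16}, Lamari's duality argument \cite{Lam99}, and Demailly's integration by parts for twisted holomorphic forms \cite{Dem02}. Put $P=H-\ell$ and $q=k-p$. Fix a K\"ahler form $\eta\in P$, and set
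\[
\Theta=\eta^{q-1}\wedge\Gamma,\qquad J=\frac{k\,P\cdot H^{k-1}\cdot\Gamma}{H^k\cdot\Gamma}>0.
\]
The form $\Theta$ has bidegree $(n-p-1,n-p-1)$. We must show $J\geq q$.

\emph{Step 1: a pointwise inequality.} Let $\w$ be admissible, $R$ a strongly positive $(p,p)$-form, and $\Xi=R\wedge\Theta$. We claim
\begin{equation}\label{pointwise}
\frac{k\,\eta\wedge\w^{k-1}\wedge\Gamma}{\w^k\wedge\Gamma}\;\w\wedge\Xi\geq q\,\eta\wedge\Xi.
\end{equation}
By linearity and continuity, we may take $R=\beta_1\wedge\cdots\wedge\beta_p$ with $\beta_j>0$. Let $x_1,\ldots,x_q>0$ be the eigenvalues of $\w$ for the hyperbolic polynomial $\w^q\wedge R\wedge\Gamma$ with respect to $\eta$. Applying \eqref{rayleigh} $p$ times, we see that the quotient in \eqref{pointwise} is at least $\sum1/x_j\geq q^2/\sum x_j$. Since $\sum x_j=q\,(\w\wedge\Xi)/(\eta\wedge\Xi)$, the claim follows.

\emph{Step 2: integration.} Let $\mathcal V$ be the space of smooth real $(p,p)$-forms on $W$. Let $\mathcal V_+$ be the interior of the cone of strongly positive forms, and $\mathcal V_0=\{R:dd^c(R\wedge\Theta)=0\}$. Note that $\eta^p\in\mathcal V_0\cap\mathcal V_+$.

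Take $R\in\mathcal V_0\cap\mathcal V_+$ and $\Xi=R\wedge\Theta$. The pairing of $\Xi$ with a closed $(1,1)$-form depends only on its class. For $0<t<(H^k\cdot\Gamma)/(P\cdot\Xi)$, Theorem~\ref{subsolution} gives an admissible $\w\in H$ with $\w^k\wedge\Gamma\geq t\,\eta\wedge\Xi$. By \eqref{pointwise} and Cauchy--Schwarz,
\[
(k\,P\cdot H^{k-1}\cdot\Gamma)(H\cdot\Xi)\geq qt\,(P\cdot\Xi)^2.
\]
Letting $t$ increase to its upper bound gives $J\,H\cdot\Xi\geq q\,P\cdot\Xi$.

\emph{Step 3: duality.} Suppose $J<q$, and put $a=q/J-1>0$. With the notation of Definition~\ref{defB}, let $\lambda=\theta_L-\theta_B\in\ell$. By Step 2, the functional $R\mapsto\int(\lambda-a\eta)\wedge R\wedge\Theta$ is nonnegative on $\mathcal V_0\cap\mathcal V_+$. By Hahn--Banach, its restriction to $\mathcal V_0$ extends to a continuous functional that is nonnegative on $\mathcal V_+$. The difference of the two functionals factors through the map $R\mapsto dd^c(R\wedge\Theta)$. This map is onto the top degree forms of integral zero, and it has a continuous right inverse, given by the Green operator of $\phi\mapsto dd^c\phi\wedge\eta^p\wedge\Theta$. Hence there is a distribution $g$ such that
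\begin{equation}\label{current}
(\lambda-a\eta+dd^cg)\wedge R\wedge\Theta\geq0
\end{equation}
for every smooth strongly positive $R$. Taking $R=\eta^p$ and using Green's formula, we see that $g$ is bounded above and belongs to $W^{1,1}$.

\emph{Step 4: the contradiction.} On $W\setminus D$ put $S=e^{\psi_B}\{u,u\}$, a smooth strongly positive form. For a holomorphic $p$-form $u$ and a smooth real function $\phi$,
\[
dd^c\bigl((\im)^{p^2}e^\phi u\wedge\bar u\bigr)=e^\phi\Bigl(dd^c\phi\wedge(\im)^{p^2}u\wedge\bar u+\tfrac1{2\pi}(\im)^{(p+1)^2}u'\wedge\overline{u'}\Bigr),
\]
where $u'=\partial u+\partial\phi\wedge u$. The last term has nonnegative product with $\Theta$. So for smooth $\widetilde g$,
\[
dd^c(e^{\widetilde g}S\wedge\Theta)\geq e^{\widetilde g}(\lambda+dd^c\widetilde g)\wedge S\wedge\Theta.
\]
Apply this locally to mollifications $g_\vps$ of $g$. They are uniformly bounded above. Since $g\in W^{1,1}$, Friedrichs' commutator lemma shows that $g_\vps$ satisfies \eqref{current} for $R=S$, up to an error tending to zero in $L^1_{\rm loc}$. In the limit,
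\[
dd^c(e^gS\wedge\Theta)\geq a\,e^g\,\eta\wedge S\wedge\Theta
\]
as distributions on $W\setminus D$. Test this against $\zeta_t=1-\zeta(-\tau-t)$. The form $dd^c\zeta_t$ is supported in $\{-\tau\geq t\}$ and is bounded by $C\w_D$. Thus
\[
a\int\zeta_te^g\,\eta\wedge S\wedge\Theta\leq C\int_{\{-\tau\geq t\}}S\wedge\w_D^{n-p}\longrightarrow0\qquad(t\to\infty).
\]
Since $\zeta_t$ increases to $1$ and $g$ is finite almost everywhere, $u=0$. This contradiction proves $J\geq q$. \qed

\section{Slope estimates and mixed Miyaoka--Yau inequalities}\label{sec-proofs}

\subsection{Proof of Theorem \ref{slope}}
Saturation does not decrease the degree, so we may assume that $\mF$ is saturated. Let $\pi:Y\to X$ be as in Section~\ref{sec-decomposition}. Let $\mF'\subset\Omega^1_X$ be the preimage of $\mF$, and let $\mF_Y$ be the saturation of the image of $\pi^*\mF'\to\Omega_Y^1$. Put $L=\det\mF_Y$. Then $\pi_*c_1(L)=c_1(\mF)$, and the inclusion gives a nonzero decomposable $u\in H^0(Y,\Omega^p_Y\otimes L^{-1})$. Apply Theorem~\ref{decomposition}. We omit pull-backs from the notation. The exceptional divisor $E$ has zero intersection with any product of $n-1$ classes from $X$.

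By Theorem~\ref{decomposition}(a), $K_X+3\vps[\w_Y]-L+E$ is the sum of a nef class and the effective divisor $N$. Intersecting with $\alpha_1\cdots\alpha_{n-1}$ and letting $\vps\to0$ proves (i).

Put $\Gamma=\alpha_1\cdots\alpha_{n-k}$. If $p\geq k$, then (ii) follows from (i), because $K_X\cdot H^{k-1}\cdot\Gamma\leq H^k\cdot\Gamma$. Let $p<k$, and put $H_\vps=H+3\vps[\w_Y]$. Both $H_\vps$ and $H_\vps-\ell$ are nef on $W$. Fix a K\"ahler class $\kappa$ on $W$. For $0<t\ll s$, Theorem~\ref{bogomolov} applies to the classes $\ell-tD$, $H_\vps+s\kappa$ and $\alpha_i+s\kappa$. Letting $t\to0$ and then $s\to0$, we get
\[
(L-E)\cdot H_\vps^{k-1}\cdot\Gamma\leq\ell\cdot H_\vps^{k-1}\cdot\Gamma\leq\frac pk\,H_\vps^k\cdot\Gamma.
\]
The two outer terms are computed on $Y$, and $E$ does not depend on $\vps$. Letting $\vps\to0$ proves (ii). \qed

\subsection{Proof of Theorem \ref{main}}
By continuity we may assume that the $\alpha_i$ are K\"ahler. For $\vps>0$ put
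\[
H=K_X+\vps[\w_X],\qquad\Theta=H^{k-2}\cdot\alpha_1\cdots\alpha_{n-k},\qquad V=H^2\cdot\Theta>0.
\]
Degrees and slopes are taken with respect to $H\cdot\Theta$. Consider Simpson's Higgs sheaf $\mE=\Omega_X^{[1]}\oplus\mO_X$. Its Higgs field kills $\mO_X$ and maps $\Omega^1$ identically to $\mO\otimes\Omega^1$ on the regular locus.

Let $\mG\subset\mE$ be a nonzero invariant subsheaf. Let $\mF$ be its projection to $\Omega_X^{[1]}$, of rank $p\geq0$. Invariance forces $\mG\cap\mO_X\neq0$, so $\mG$ has rank $p+1$. Ideal sheaves have nonpositive degree, so $\deg\mG\leq\deg\mF$. By Theorem~\ref{slope},
\[
\deg\mG\leq\deg\mE\leq V,\qquad\frac{\deg\mG}{p+1}\leq\frac{\min(p,k)}{k(p+1)}V\leq\frac V{k+1}.
\]
Let $\mQ_j$ be the graded pieces of the HN filtration of the Higgs sheaf $\mE$, with ranks $r_j$ and slopes $\mu_j$. The two inequalities above give $0\leq\mu_j\leq V/(k+1)$. The reflexive hulls $\mQ_j^{\vee\vee}$ are semistable with the same slopes. Parts (c), (a) and (b) of Theorem~\ref{BG}, in this order, yield
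\[
\delta(\mE)\cdot\Theta\geq\sum_j\delta(\mQ_j^{\vee\vee})\cdot\Theta\geq-\frac1V\sum_jr_j\mu_j^2\geq-\frac1{k+1}\sum_jr_j\mu_j=-\frac{K_X\cdot H\cdot\Theta}{k+1}.
\]
Since $\delta(\mE)=2\widehat c_2(X)-\widehat c_1(X)^2$, letting $\vps\to0$ proves \eqref{mixedMY}.

For optimality, let $X=B\times Z$, where $B$ is a smooth compact ball quotient of dimension $k$ and $Z$ is a projective manifold of dimension $n-k$ with $K_Z$ ample. Let each $\alpha_i$ be the pull-back of $K_Z$. Then $\alpha_1\cdots\alpha_{n-k}$ is a positive multiple of the class of $B\times\{z\}$, whose normal bundle is trivial. Equality holds in \eqref{yau} for $B$, and hence in \eqref{mixedMY} for $X$. As $K_X^k\cdot\alpha_1\cdots\alpha_{n-k}>0$, the constant $\frac k{k+1}$ cannot be increased. \qed

\end{document}
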